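# Exact Koppelman formulas and the vanishing range for line bundles on Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Götmark, Samuelsson and Seppänen constructed Koppelman formulas for line bundles on Grassmannians and deduced a vanishing theorem for Dolbeault cohomology. We strengthen both results. For every holomorphic vector bundle on every projective manifold, we construct a rational Koppelman kernel that solves $\bar\partial u=\phi$ whenever a solution exists. For homogeneous bundles on $G/P$ the kernel is given by finite formulas, and the remainder is the harmonic projection. We also prove new vanishing theorems for $H^{p,q}(Gr(k,N),\mathcal O(t))$ and a converse. For $1\ll t\ll N$, these decide every bidegree outside an arbitrarily thin neighbourhood of four explicit curves.

## 1. Results

### 1.1. Koppelman formulas

A Koppelman formula on a compact complex manifold is an identity
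$$\phi=\bar\partial K\phi+K\bar\partial\phi+\Pi\phi \tag{1}$$
with integral operators $K$ and $\Pi$. Hodge theory gives such an identity, but not an algebraic kernel. The main constructive results are the following.

- Götmark, Samuelsson and Seppänen [GSS] treat line bundles, the tautological bundle and its dual on Grassmannians. Samuelsson and Seppänen [SS] extend this to flags in $\mathbb C^N$. The method requires the diagonal to be cut out by a section of a bundle of rank $\dim X$, which already fails for the quadric threefold [PSP]. The term $\Pi$ is shown to vanish for only some of the vanishing cohomology groups.
- Henkin and Polyakov [HP] give an explicit Hodge-type decomposition on complete intersections.
- Andersson [A2] treats all projective varieties, with coefficients in $\mathcal O(s)$ or in a bundle on the ambient projective space that carries a weight. He obtains $\Pi=0$ in the range given by Castelnuovo–Mumford regularity.

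Let $W$ be a Hermitian vector space, $X\subset\mathbb P(W)$ a connected projective manifold of dimension $n\ge1$, and $V$ a holomorphic vector bundle on $X$. Call a $V$-valued $(0,q)$-form *polynomial* if it is a finite sum of terms
$$|z|^{-2l}f(z)\overline{g(z)}\;\bar\partial h_1\wedge\dots\wedge\bar\partial h_q .$$
Here $f\in H^0(X,V(l))$, $g$ is a homogeneous polynomial of degree $l$, and the $h_i$ are polynomials in the functions $z_a\bar z_b/|z|^2$. A polynomial form on $X\times X$ is a finite sum of products of polynomial forms in $z$ and in $\zeta$. Put
$$\rho(z,\zeta)=1-\frac{|\langle\zeta,z\rangle|^2}{|z|^2|\zeta|^2}.$$

**Theorem A.** *For every $X$ and $V$ there are polynomial kernels $Q$ and $\Pi$, with $Q$ vanishing on the diagonal, such that $K=Q/\rho^n$ satisfies (1) for all smooth $V$-valued $(0,q)$-forms, and*
$$\bar\partial\,\Pi=\Pi\,\bar\partial=0,\qquad \Pi^2=\Pi .$$
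*Thus $\operatorname{im}\Pi\cong H^\bullet(X,V)$, and $u=K\phi$ solves $\bar\partial u=\phi$ whenever this equation is solvable.*

*Suppose moreover that $X=G/P$ is the closed orbit in $\mathbb P(W)$, with $G$ semisimple and $W$ irreducible, that $V$ is homogeneous, and that all metrics are invariant under a compact form $U$ of $G$. Then $K$ can be taken to be the $U$-invariant kernel given by (5) and (7)–(9) below, and $\Pi$ is the harmonic projection.*

Forms of bidegree $(p,q)$ are covered by replacing $V$ with $\Omega^p\otimes V$.

### 1.2. Vanishing on Grassmannians

Let $X=Gr(k,N)$, $m=N-k$ and $n=km$, where we may assume $k\le m$. By Serre duality, the nontrivial line bundles reduce to $\mathcal O(t)$ with $t\ge1$. If $H^{p,q}(X,\mathcal O(t))\ne0$, it is known that
$$0\le p-q\le kt,\qquad p+q\le n,\qquad p\le (t+q)\frac nN\quad(\text{the last for }k\ge2). \tag{2}$$
The first inequality is the vanishing theorem of [GSS]. The second is Nakano's theorem. The third is due to Biswas, Chaput and Mourougane [BCM].

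Snow [Sn] reduced nonvanishing to the existence of a certain partition and derived five vanishing conditions. Gossow and Huchala [GH] improved his bounds, classified the cases $p+q\in\{n-1,n\}$, and posed the problem of classifying all parameters with nonzero cohomology.

**Theorem B.** *Suppose $H^{p,q}(Gr(k,N),\mathcal O(t))\neq0$ with $t\geq 1$. Put $d=p-q$, $s=p+q$ and $e_t=(t-1)(t-2)/6$. Then*
$$3d^2\le (t^2-1)\,s, \tag{B1}$$
$$d\le t\Big(k-\frac{8k^3}{9(s+k^2)}\Big), \tag{B2}$$
$$d\le t\Big(\frac nN-\frac{3(n-s)^2}{N^3}\Big), \tag{B3}$$
$$tm(s-e_t)\le (d+e_t)(m^2+s). \tag{B4}$$
*For each $t\ge2$, each of (B1) and (B3) is an equality for infinitely many nonzero groups.*

Inequality (B1) does not involve $k$ or $N$. Inequality (B3) gives $p-q\le kt(1-k/N)$, which strengthens both the first and the third inequality in (2).

For $0\le\kappa\le\frac12$ and $\mu=1-\kappa$, let $\mathcal R_\kappa$ be the set of $(D,S)\in\mathbb R^2$ with $D\ge0$, $S\le\kappa\mu$ and
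$$\begin{aligned}
&\text{(R1)}\quad 3D^2\le S, &&\text{(R2)}\quad 8\kappa^3\le 9(S+\kappa^2)(\kappa-D),\\
&\text{(R3)}\quad 3(\kappa\mu-S)^2\le\kappa\mu-D,\qquad &&\text{(R4)}\quad \mu S\le D(\mu^2+S).
\end{aligned}$$
For $\kappa>0$ this set has nonempty interior.

**Theorem C.** *For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $k\le N/2$, $C\le t\le N/C$ and $0\le p,q\le n$. Let $\mathbb D$ be the open disc of radius $\varepsilon$ centred at*
$$\Big(\frac{p-q}{tN},\ \frac{p+q}{N^2}\Big).$$

1. *If $\mathbb D\cap\mathcal R_{k/N}=\emptyset$, then $H^{p,q}(Gr(k,N),\mathcal O(t))=0$.*
2. *If $\mathbb D\subset\mathcal R_{k/N}$, then $H^{p,q}(Gr(k,N),\mathcal O(t))\ne0$.*

Part 2 applies to each individual bidegree. So in this regime no vanishing theorem can remove any part of the interior of $\mathcal R_\kappa$. By comparison, (2) leaves the whole rectangle $(0,\kappa)\times(0,\kappa\mu)$ undecided in the limit. For $\kappa=\frac12$, the region $\mathcal R_\kappa$ occupies about 6% of that rectangle.

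To my knowledge Theorems A, B and C are new. They have two limits. For non-homogeneous data, the numerator $Q$ comes from polynomial division problems rather than a closed formula. Theorem C does not cover $t$ comparable to $N$, although Theorem B holds for all $t$. The proofs of B and C use Snow's criterion and are independent of A.

## 2. Proof of Theorem A

We use Andersson's $\nabla$-formalism [A1], a Koszul descent in the spirit of Toledo and Tong [TT], and Jouanolou's affine bundle [J].

Put $F=V_z\otimes(V^*\otimes\Omega^n)_\zeta$ on $X\times X$, and let $\Delta$ be the diagonal. An $F$-valued $(0,j)$-form is the kernel of an operator of degree $j-n$, and we use one letter for both. Let $[\Delta]$ be the kernel of the identity. With the usual sign conventions, (1) is equivalent to the current equation $\bar\partial K=[\Delta]-\Pi$; see [GSS, §2].

If $Q$ is smooth and vanishes on $\Delta$, then $Q/\rho^n=O(\operatorname{dist}(z,\zeta)^{1-2n})$. The same bound holds after differentiating along vector fields tangent to $\Delta$. Such kernels therefore map smooth forms to smooth forms.

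### 2.1. A Koszul complex of excess rank

Let $E=\operatorname{Hom}(\mathcal O(-1)_\zeta,\,W/\mathcal O(-1)_z)$, and let $\eta$ be its section $\zeta\mapsto\zeta \bmod z$. Then $|\eta|^2=\rho$. Consider the complex $C^j=\Lambda^jE\otimes F$ with differential $\eta\wedge$. It is exact off $\Delta$.

Near a point of $\Delta$, take algebraic local coordinates and put $y_i=\zeta_i-z_i$. Since $X$ is embedded, $\eta=\sum_{i\le n}y_ie_i$, where $e_1,\dots,e_n$ form part of a local frame of $E$. So $C^\bullet$ is locally the Koszul complex of the regular sequence $y$, tensored with $F$ and with the exterior algebra on the rest of the frame.

Let $Z^n\subset C^n$ be the sheaf of cycles and $\mathcal H$ its image in $C^n|_\Delta$. The local description shows that
$$0\to C^0\to\dots\to C^{n-1}\to Z^n\to\mathcal H\to0 \tag{3}$$
is exact. The sheaf $\mathcal H$ has the global section $\theta=\Lambda^n(d_\zeta\eta)\otimes\mathrm{Id}_V$. Locally, $\theta$ is the restriction of the cycle
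$$a'=e_1\wedge\dots\wedge e_n\otimes \mathrm{Id}\otimes d\zeta_1\wedge\dots\wedge d\zeta_n .$$

We let sections of $E$ anticommute with $(0,1)$-forms, and brackets denote graded commutators. Let $\iota$ be contraction with the adjoint $\eta^*$. In terms of the orthogonal projections onto the lines $z$ and $\zeta$, we have $\eta^*=\mathrm{pr}_\zeta(1-\mathrm{pr}_z)$. Hence $\iota$ preserves polynomial forms.

**Lemma 1.** *Let $a_j$, for $0\le j\le n$, be smooth $C^j$-valued $(0,n-j)$-forms on an open set containing $\Delta$, with*
$$a_n|_\Delta=\theta,\qquad \eta\wedge a_n=0,\qquad \eta\wedge a_{j-1}=-\bar\partial a_j\quad(1\le j\le n). \tag{4}$$
*Put*
$$\Psi=\sum_{j=1}^n(-1)^{j-1}\rho^{-j}\,\iota\,[\bar\partial,\iota]^{j-1}a_j. \tag{5}$$
*Then $\rho^n\Psi$ is smooth and vanishes on $\Delta$, and $\bar\partial\Psi=a_0+c_n[\Delta]$, where $c_n\ne0$ depends only on $n$.*

*Proof.* The first assertion holds because $\iota$ vanishes on $\Delta$.

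Put $\nabla=\bar\partial+\eta\wedge$ and $a=\sum a_j$. From (4) we get $\eta\wedge\bar\partial a_0=0$, so $\bar\partial a_0=0$ and $\nabla a=0$. Off $\Delta$, put $\sigma=\iota/\rho$ and $\tau=[\bar\partial,\sigma]$. Then $[\nabla,\sigma]=1+\tau$, and $\tau$ is nilpotent and commutes with $\nabla$. Hence
$$\nabla\big(\sigma(1+\tau)^{-1}a\big)=a .$$
Since $\iota^2=0$, the $\Lambda^0E$-component of $\sigma(1+\tau)^{-1}a$ is $\Psi$. So $\bar\partial\Psi=a_0$ off $\Delta$.

Locally, let $\Psi'$ be given by (5) with $a_n=a'$ and all other $a_j$ equal to zero. Put $b_i=\iota(e_i)$, so that $|b|\lesssim|y|$ and $\sum b_iy_i=\rho\gtrsim|y|^2$. Up to a nonzero constant depending only on $n$, the form $\Psi'$ equals
$$\Big(\sum b_iy_i\Big)^{-n}\sum_i(-1)^{i-1}b_i\bigwedge_{l\ne i}\bar\partial b_l\wedge d\zeta_1\wedge\dots\wedge d\zeta_n\otimes\mathrm{Id}.$$
This is the Cauchy–Fantappiè kernel, and the classical Koppelman formula [BA] says that $\bar\partial\Psi'=c_n[\Delta]$. Finally, $\Psi-\Psi'=O(|y|^{2-2n})$, so the difference contributes no boundary term on $|y|=\epsilon$ as $\epsilon\to0$. ∎

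### 2.2. The general case

Let $\tilde X\subset\operatorname{End}W$ be the affine variety of rank-one idempotents whose image lies in $X$. It is a Zariski locally trivial bundle of affine spaces over $X$, with the smooth section $z\mapsto\mathrm{pr}_z$. Let $\pi:\tilde Y\to Y$ be this bundle or its Cartesian square. For a coherent sheaf $\mathcal F$ on $Y$, put
$$R^q(\mathcal F)=\Gamma(\tilde Y,\ \Omega^q_{\tilde Y/Y}\otimes\pi^*\mathcal F),$$
with the relative de Rham differential $d$. Each $R^q$ is an exact functor, because $\pi$ is flat and $\tilde Y$ is affine.

When $\mathcal F$ is a vector bundle, pull back by the smooth section and take the $(0,q)$-part. This gives a map of complexes $r$ from $R^\bullet(\mathcal F)$ to the Dolbeault complex. It is well defined because forms in $\pi^*\Omega^1_Y$ pull back to $(1,0)$-forms. Writing $\tilde X=\{(z,\xi)\in X\times\mathbb P(W^*):\xi(z)\ne0\}$ shows that, for the bundles used here, the image of $r$ consists of polynomial forms.

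The map $r$ is a quasi-isomorphism. Indeed, by the polynomial Poincaré lemma in the fibres, $\pi_*\Omega^\bullet_{\tilde Y/Y}\otimes\mathcal F$ is a resolution of $\mathcal F$ by Zariski-acyclic sheaves. The map $r$ sends it to the Dolbeault resolution, and GAGA applies.

Apply the functors $R^q$ to (3), and lift $\theta$ to $\tilde a_n\in R^0(Z^n)$. Since $d\theta=0$, exactness gives successively elements $\tilde a_j\in R^{n-j}(C^j)$ with
$$\eta\wedge\tilde a_{j-1}=-d\tilde a_j,\qquad d\tilde a_0=0.$$
Apply Lemma 1 to $a_j=r\tilde a_j$, and put $K_1=\Psi/c_n$ and $T=-a_0/c_n$. Then $\rho^nK_1$ is polynomial and
$$\bar\partial K_1=[\Delta]-T. \tag{6}$$

Choose cocycles in $R^\bullet(V)$ and $R^\bullet(V^*\otimes\Omega^n)$ whose images $\alpha_i$ and $\beta_i$ represent Serre-dual bases of cohomology. Put
$$\Pi\phi=\sum_i\alpha_i\int_X\beta_i\wedge\phi.$$
Then $\Pi^2=\Pi$ and $\bar\partial\Pi=\Pi\bar\partial=0$.

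Both $T$ and $\Pi$ induce the identity on cohomology. By the Künneth formula and Serre duality,
$$H^n(X\times X,F)=\bigoplus_q\operatorname{End}H^q(X,V),$$
so the two kernels are cohomologous. Both are images of cocycles in $R^n(F)$. Since $r$ is a quasi-isomorphism, $T-\Pi=\bar\partial K_2$ for a polynomial form $K_2$. Then $K=K_1+K_2$ has the required properties.

### 2.3. The homogeneous case

**Polynomial forms.** With coefficients in homogeneous bundles, the polynomial forms on $X$ are exactly the $U$-finite forms. They form an invariant space of $U$-finite forms, which is dense by Stone–Weierstrass, and each isotypic component is finite-dimensional. In the same way, the polynomial forms on $X\times X$ are the $U\times U$-finite ones.

**A division operator.** Let $o=[v_0]$ be the highest weight line and $\mathfrak n$ the nilradical of the opposite parabolic. The map $x\mapsto[e^xv_0]$ identifies $\mathfrak n$ with the big cell $X_o=\{\zeta:\rho(o,\zeta)<1\}$. Over $\{o\}\times X_o$, identify $E$ with $v_0^\perp$ by evaluating at $e^xv_0$. Then
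$$\eta=e^xv_0-v_0=\Phi_x(xv_0),\qquad \Phi_x=\sum_{l\ge0}\frac{x^l}{(l+1)!}.$$
The operator $\Phi_x$ is unipotent, polynomial in $x$, and preserves $v_0^\perp$.

Choose a basis $\xi_1,\dots,\xi_n$ of $\mathfrak n$, with coordinates $x_i$, and put $w_i=\xi_iv_0$. Let $w_{n+1},w_{n+2},\dots$ be a basis of $(\mathbb Cv_0+\mathfrak nv_0)^\perp$. The sections $e_i=\Phi_xw_i$ form a frame of $E$ in which $\eta=\sum_{i\le n}x_ie_i$. Trivialize $F$ using $e^{-x}:V_{e^xo}\to V_o$ and $dx=dx_1\wedge\dots\wedge dx_n$.

On a monomial of degree $l$ in $x$ containing $j$ of the factors $e_1,\dots,e_n$, define
$$h=\frac1{l+n-j}\sum_{i\le n}\iota_{e_i^*}\frac{\partial}{\partial x_i},$$
with $h=0$ if $l+n-j=0$. The anticommutator of $\eta\wedge$ and $\sum\iota_{e_i^*}\partial_{x_i}$ is multiplication by $l+n-j$, and both operators preserve this number. Hence $\eta\wedge hb=b$ for every polynomial cycle $b$ that has degree less than $n$, or has degree $n$ and vanishes at $x=0$.

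The operator $h$ is independent of the bases and commutes with the stabilizer of $o$ in $U$. It therefore acts on the space $\mathcal S$ of $U$-invariant $C^\bullet$-valued $(0,*)$-forms on $\{\rho<1\}$ that contain no $d\bar\zeta$ and whose coefficients at $z=o$ are holomorphic polynomials in $x$.

If $b\in\mathcal S$, then $(1-\rho)^Mb$ is a polynomial form for large $M$. Indeed, $\langle\zeta,v_0\rangle^Mb(o,\zeta)$ extends to a global holomorphic section of a twisted bundle. So the restriction of $(1-\rho)^Mb$ to $z=o$ is $U$-finite in $\zeta$. A $U$-invariant kernel with this property is $U\times U$-finite.

It follows that $\bar\partial\mathcal S\subset\mathcal S$. The form $\bar\partial b$ is invariant, contains no $d\bar\zeta$ and is holomorphic in $\zeta$, and $(1-\rho)^{M+1}\bar\partial b$ is bounded. By Riemann's extension theorem its coefficients at $z=o$ are meromorphic on $X$, hence polynomial in $x$.

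**The kernel.** Define elements of $\mathcal S$ by
$$a_n(o,\cdot)=e_1\wedge\dots\wedge e_n\otimes e^{-x}\otimes dx,\qquad a_j=(-h\bar\partial)^{n-j}a_n. \tag{7}$$
We have $a_n|_\Delta=\theta$ and $\eta\wedge a_n=0$. The form $\bar\partial a_n$ contains no $d\bar\zeta$ and pulls back to $\bar\partial\theta=0$ on $\Delta$, so it vanishes at $x=0$. Descending induction on $j$ now gives (4).

Choose $M$ so that all the forms $(1-\rho)^Ma_j$ are polynomial. Let $\chi$ be the polynomial with $\chi(0)=1$, $\chi(1)=0$ and $\chi'(w)$ proportional to $w^n(1-w)^M$. Put
$$K_1=c_n^{-1}\chi(\rho)\Psi,\qquad T=-c_n^{-1}\big(\chi(\rho)a_0+\chi'(\rho)\,\bar\partial\rho\wedge\Psi\big). \tag{8}$$
Since $(1-w)^{M+1}$ divides $\chi$, both $\rho^nK_1$ and $T$ are polynomial. By Lemma 1, equation (6) holds on $\{\rho<1\}$, and by continuity it holds everywhere.

The operator $T$ has finite rank and commutes with $U$ and $\bar\partial$. So there is a finite sum $\mathcal E$ of isotypic components such that $\operatorname{im}T\subset\mathcal E$ and $T\mathcal E^\perp=0$. Let $\nu_i$ be the nonzero eigenvalues of $\Box=[\bar\partial,\bar\partial^*]$ on the finite-dimensional space $\mathcal E$. Put
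$$f(w)=\prod_i(1-w/\nu_i),\qquad g(w)=\frac{1-f(w)}{w},\qquad \Gamma=\bar\partial^*g(\Box),$$
and define
$$K=K_1+\Gamma T+f(\Box)\,T\,\Gamma. \tag{9}$$

The two added terms have image in $\mathcal E$ and kill $\mathcal E^\perp$, so their kernels are polynomial. From $[\bar\partial,\Gamma]=1-f(\Box)$ we obtain
$$[\bar\partial,K]=1-f(\Box)Tf(\Box).$$
On $\mathcal E$, the operator $f(\Box)$ equals the harmonic projection $H$. Hence
$$f(\Box)Tf(\Box)=HTH=H\big(1-[\bar\partial,K_1]\big)H=H .$$
This proves Theorem A. ∎

## 3. Proof of Theorem B

A *$t$-core* is a partition with no hook of length $t$. We use the following result of Snow [Sn, §3.1], reproved in [GH, §3.1].

**Snow's criterion.** *For $t\ge1$, the group $H^{p,q}(Gr(k,N),\mathcal O(t))$ is nonzero if and only if there is a $t$-core with $p$ cells, at most $k$ rows, at most $m$ columns, and exactly $q$ hooks longer than $t$.*

### 3.1. Coordinates on cores

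We use the abacus [JK, §2.7]. A partition corresponds, up to translation, to a set of *beads* in $\mathbb Z$ that contains all very negative integers and no very large ones. The other integers are *gaps*. Cells correspond to pairs consisting of a gap and a larger bead, and the hook length is their difference. Rows correspond to the beads above the least gap, and columns to the gaps below the largest bead.

The partition is a $t$-core exactly when, in each residue class mod $t$, all beads precede all gaps. Let $a_1<\dots<a_t$ be the least gaps of the $t$ classes, and put
$$s_{ij}=\lfloor(a_j-a_i)/t\rfloor\qquad(i<j).$$
These are the Shi coordinates of the associated alcove.

The gap $a_i+\alpha t$ (with $\alpha\ge0$) lies below the bead $a_j-\beta t$ (with $\beta\ge1$) exactly when $i<j$ and $\alpha+\beta\le s_{ij}$. The hook is shorter than $t$ exactly when $\alpha+\beta=s_{ij}$. Therefore $p=\sum_{i<j}\binom{s_{ij}+1}2$, and
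$$p-q=\sum_{i<j}s_{ij},\qquad p+q=\sum_{i<j}s_{ij}^2,\qquad \#\text{rows}=\sum_{j>1}s_{1j},\qquad \#\text{columns}=\sum_{i<t}s_{it}. \tag{10}$$

For a bounded nondecreasing function $v$ on $[0,1]$, put
$$D(v)=\tfrac12\iint|v(x)-v(y)|\,dx\,dy=\int(2x-1)v(x)\,dx,\qquad S(v)=\tfrac12\iint(v(x)-v(y))^2\,dx\,dy .$$
Let $\mathcal U_\kappa$ be the convex set of nondecreasing functions $v:[0,1]\to[-\kappa,\mu]$ with $\int v=0$. For such functions $S(v)=\int v^2$.

**Lemma 2.** *If $H^{p,q}(Gr(k,N),\mathcal O(t))\ne0$, there are $e\in[0,e_t]$ and $v\in\mathcal U_{k/N}$, constant on each of $t$ equal subintervals, such that*
$$tN\,D(v)=p-q+e,\qquad N^2S(v)=p+q-e .$$

*Proof.* Take a core given by Snow's criterion. Extend $s_{ij}$ to an antisymmetric matrix, and put $u_j=\sum_is_{ij}$. Then $\sum u_j=0$. Since $s_{ij}$ is nondecreasing in $j$, so is $u_j$. By (10), $u_1\ge-k$ and $u_t\le m$. So the step function $v$ with values $u_j/N$ lies in $\mathcal U_{k/N}$.

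For $i<j<l$, the number $\epsilon_{ijl}=s_{il}-s_{ij}-s_{jl}$ is $0$ or $1$. Put $e=t^{-1}\sum_{i<j<l}\epsilon_{ijl}$, so that $0\le e\le t^{-1}\binom t3=e_t$. We claim that
$$\sum_j(2j-t-1)u_j=t\sum_{i<j}s_{ij}+\sum\epsilon_{ijl},\qquad \sum_ju_j^2+\sum\epsilon_{ijl}^2=t\sum_{i<j}s_{ij}^2 .$$

In the first identity, the coefficient of $s_{ij}$ on the left is $2(j-i)$. Its coefficient in $\sum\epsilon_{ijl}$ is $(j-i-1)-(t-j)-(i-1)=2(j-i)-t$, as required.

In the second identity, $s_{ij}^2$ occurs twice in $\sum u_j^2$ and $t-2$ times in $\sum\epsilon_{ijl}^2$. Each cross term $2s_{ij}s_{lj}$ of $u_j^2$ cancels the term $2s_{ij}s_{jl}$ of $(s_{ij}+s_{jl}+s_{li})^2$.

Now divide both identities by $t$, and use $\epsilon_{ijl}^2=\epsilon_{ijl}$ together with (10). ∎

### 3.2. The range of $(D,S)$

**Lemma 3.** *For $0<\kappa\le\frac12$, the image of $\mathcal U_\kappa$ under $(D,S)$ is $\mathcal R_\kappa$.*

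*Proof.* Let $v\in\mathcal U_\kappa$. We prove the four inequalities and record a case of equality for each.

*(R1).* This is the Cauchy–Schwarz inequality, in the form of the classical comparison between mean difference and variance. It holds for every bounded nondecreasing function, with equality for affine functions.

*(R2).* Put $\varphi(y)=v(1-y)+\kappa\ge0$. Then $\int \varphi=\kappa$, $\int \varphi^2=S+\kappa^2$ and $\int2y\varphi=\kappa-D>0$. For $c=3(\kappa-D)/(2\kappa)$,
$$\kappa-D=\int(c-y)\varphi\le\int(c-y)_+\varphi\le\big(c^3(S+\kappa^2)/3\big)^{1/2}.$$
Squaring gives (R2). Equality holds if $\varphi=\alpha(c'-y)_+$ with $0<c'\le1$, since then $c=c'$.

*(R3).* Let $\xi$ be a random variable in $[0,1]$ whose distribution function equals $v+\kappa$ almost everywhere, and let $w$ be its quantile function. Then $\mathbb E\xi=\mu$ and $\mathbb E\xi^2=\int2x(\mu-v)=\mu-D$. Hence
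$$S(w)=\operatorname{Var}\xi=\kappa\mu-D,\qquad D(w)=\int(v+\kappa)(\mu-v)=\kappa\mu-S .$$
So $S\le\kappa\mu$, and (R1) for $w$ is (R3) for $v$. Equality holds if $v$ rises linearly from $-\kappa$ to $\mu$ on a subinterval.

*(R4).* Let $A,A'$ be independent random variables distributed like $v$. Since $|A|,|A'|\le\mu$, we have $|A-A'|\le\mu-AA'/\mu$. Using $\mathbb EA=0$,
$$\mathbb E|A-A'|^3\le\mathbb E\big[(A-A')^2(\mu-AA'/\mu)\big]=2\mu S+2S^2/\mu .$$
By Cauchy–Schwarz, $(2S)^2\le2D\cdot\mathbb E|A-A'|^3$, and (R4) follows. Equality holds if $v$ takes only the values $-a$ and $\mu$, where $0\le a\le\kappa$. In that case $S=a\mu$ and $D=a\mu/(a+\mu)$.

*The converse.* Let $(D_0,S_0)\in\mathcal R_\kappa$. By (R3), $0\le D_0\le\kappa\mu$. The two-valued functions just described realize every value of $D$ in this interval. By (R4), the one with $D=D_0$ has $S\ge S_0$.

Next consider $v_\alpha=\max(-\kappa,\min(\mu,\alpha x+\beta))$, where $\beta$ is chosen to make the mean zero. As $\alpha$ runs over $[0,\infty]$, this is a continuous path in $L^2$ from $0$ to the function with values $-\kappa$ and $\mu$. So $D(v_\alpha)=D_0$ for some $\alpha$.

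The function $v_\alpha$ cannot be truncated at the top only. If it were, it would be concave, and its mean would exceed $(\mu-\kappa)/2\ge0$. Thus $v_\alpha$ gives equality in (R1), (R2) or (R3). For fixed $D$ and $S\le\kappa\mu$, each of these is a lower bound on $S$. Hence $S(v_\alpha)\le S_0$.

Since $D$ is linear and $S$ is continuous, some function on the segment between these two functions has $(D,S)=(D_0,S_0)$. ∎

### 3.3. Conclusion

Take $v$ and $e$ from Lemma 2. The norm of the vector $(2j-t-1)_{j\le t}$ is $(t(t^2-1)/3)^{1/2}$, so Cauchy–Schwarz gives
$$3(d+e)^2\le(t^2-1)(s-e).$$
This implies (B1).

Inequalities (R2) and (R3) for $v$ are (B2) and (B3) with $(d+e,s-e)$ in place of $(d,s)$. Both right-hand sides increase with $s$ on $[0,n]$, and $s\le n$ by Nakano's theorem. So (B2) and (B3) follow. Inequality (R4) reads $tm(s-e)\le(d+e)(m^2+s-e)$, which implies (B4).

For the equality cases, and for the next section, attach to a word $x\in\mathbb Z^t$ the $t$-core whose least gaps are $tx_i+i$. Call $(i,j)$ an *inversion* if $i<j$ and $x_i>x_j$. The Shi coordinate of a pair is $|x_i-x_j|$, lowered by one if the pair is an inversion. By (10), the size $p(x)$ of the core and its number $d(x)$ of hooks shorter than $t$ are
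$$d(x)=\sum_{i<j}|x_i-x_j|-\#\{\text{inversions}\},\qquad p(x)=\sum_{i<j}\binom{|x_i-x_j|+1}2-\sum_{\text{inversions}}(x_i-x_j). \tag{11}$$
Moreover,
$$\#\text{rows}\le\sum_i(x_i-\min x),\qquad\#\text{columns}\le\sum_i(\max x-x_i). \tag{12}$$

Let $c\ge1$. The word $x_i=ci$ has $d=ct(t^2-1)/6$ and $s=c^2t^2(t^2-1)/12$. It gives equality in (B1) whenever $k\ge c\binom t2$. For $1\le a\le t/2$, the word consisting of $t-a$ zeros followed by $a$ copies of $c$ gives equality in (B3) on $Gr(ac,tc)$. This proves Theorem B. ∎

## 4. Proof of Theorem C

By Lemmas 2 and 3, if the group is nonzero, the centre of $\mathbb D$ lies within $t/(6N)+t^2/(6N^2)$ of $\mathcal R_{k/N}$. This proves part 1.

Suppose part 2 fails for some $\varepsilon$. Write $d=p-q$, $s=p+q$ and $L=N/t$. After passing to a subsequence, there is a sequence of counterexamples with
$$t\to\infty,\qquad L\to\infty,\qquad k/N\to\kappa,\qquad \big(d/(tN),\,s/N^2\big)\to(D_0,S_0).$$
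The inequalities defining $\mathcal R_\kappa$ are closed conditions in $(\kappa,D,S)$. So $(D_0,S_0)$ is an interior point of $\mathcal R_\kappa$, and in particular $\kappa>0$ and $D_0>0$.

For all sufficiently late terms of the sequence, we construct a word whose core has $p$ cells, has $d$ hooks shorter than $t$, and fits in the $k\times m$ box. This contradicts Snow's criterion. Implied constants may depend on $\kappa$, $D_0$ and $S_0$.

**Step 1: two fixed step functions.** For a large integer $B$, put $f=\lceil\sqrt{6B}\rceil$. Call $v\in\mathcal U_\kappa$ *$B$-adapted* if it takes constant values $v_1\le\dots\le v_B$ on $B$ equal subintervals, and:

- $v_1,\dots,v_{13}$ is a strictly increasing arithmetic progression;
- $v_{14}=\dots=v_{13+4f}$;
- $v_{B-1}<v_B$.

The $B$-adapted functions form a convex set.

Every $w\in\mathcal U_\kappa$ is an $L^2$-limit of $B$-adapted functions as $B\to\infty$. To see this, average $w$ on the subintervals and replace the first $13+4f$ values by the largest of them. Subtract $(14-a)/B$ from the $a$-th value for $a\le13$, and add $1/B$ to the last value. Finally subtract the mean and multiply by a factor $1-o(1)$ to restore the range. Since $f/B\to0$, the result tends to $w$.

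By Lemma 3 we can therefore fix $B$, with $13+4f<B-1$, and $B$-adapted functions $v^0,v^1$ such that
$$D(v^0),\,D(v^1)>D_0,\qquad \frac{S(v^0)}{D(v^0)^2}<\frac{S_0}{D_0^2}<\frac{S(v^1)}{D(v^1)^2}. \tag{13}$$
Put $v^\vartheta=(1-\vartheta)v^0+\vartheta v^1$ for $0\le\vartheta\le1$, and $\gamma=\max_\vartheta D_0/D(v^\vartheta)<1$.

**Step 2: a real solution.** Split $\{1,\dots,t\}$ into $B$ consecutive blocks. The first $B-1$ have length $b=\lfloor t/B\rfloor$, and the last has length $b'\in[b,b+B)$. For nondecreasing $y\in\mathbb R^t$, put
$$\mathbf d(y)=\sum_{i<j}(y_j-y_i)=\sum_i(2i-t-1)y_i,\qquad \mathbf s(y)=\sum_{i<j}(y_j-y_i)^2=t\sum y_i^2-\Big(\sum y_i\Big)^2 .$$
For a nondecreasing integer word $x$, (11) gives $d(x)=\mathbf d(x)$ and $2p(x)=\mathbf s(x)+\mathbf d(x)$.

Let $y^\vartheta$ take the value $\lambda_\vartheta Lv^\vartheta_a$ on block $a$, where $\lambda_\vartheta$ is chosen so that $\mathbf d(y^\vartheta)=d$. Uniformly in $\vartheta$,
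$$\lambda_\vartheta\to \frac{D_0}{D(v^\vartheta)},\qquad \frac{\mathbf s(y^\vartheta)}{N^2}\to D_0^2\,\frac{S(v^\vartheta)}{D(v^\vartheta)^2}.$$
We have $t^2L^{3/2}=o(N^2)$. By (13) and the intermediate value theorem, some $y=y^\vartheta$ satisfies
$$\mathbf d(y)=d,\qquad\mathbf s(y)=s-t^2L^{3/2}.$$
The first twelve jumps of $y$ between blocks are equal. These jumps and the last jump are of order $L$.

**Step 3: rounding.** Round down the first value of $y$ and all its jumps. The jumps after blocks $13+f$ and $13+3f$ are zero; replace them by $1$ and $2$ respectively. This gives a nondecreasing integer word $x=y+O(1)$, with $\mathbf d(x)=d+O(t^2)$.

Changing the value on the last block by one changes $\mathbf d$ by $b'(t-b')$. This number is of order $t^2$ and at most $2tb$. After a bounded change of that value, which preserves monotonicity, we may assume
$$J:=d(x)-d\in[3tb,\,5tb].$$
We still have $x=y+O(1)$, so $p-p(x)=\frac12t^2L^{3/2}+O(t^2L)$, which is positive. We can therefore write
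$$p-p(x)+J=3tb\,Z-j_2,\qquad 0\le j_2<3tb, \tag{14}$$
with an integer $Z\ge0$ of size $O(L^{3/2})$. Put $j_1=J-j_2\in[0,5tb]$.

**Step 4: changing $p$ without changing $d$.** By Lagrange's four-square theorem, $Z=z_1^2+z_2^2+z_3^2+z_4^2$ with integers $z_\nu=O(L^{3/4})$. For $\nu=1,\dots,4$, add $z_\nu,\,-2z_\nu,\,z_\nu$ to the values on blocks $3\nu-2,\,3\nu-1,\,3\nu$. The new word $x'$ is nondecreasing, because the first twelve jumps are of order $L$.

The vector $x'-x$ is orthogonal to $(1,\dots,1)$ and to $(1,2,\dots,t)$. It is also orthogonal to $x$, because the first twelve block values of $x$ form an arithmetic progression. Its squared norm is $6bZ$. Hence
$$d(x')=d(x),\qquad p(x')=p(x)+3tbZ .$$

**Step 5: removing the remainders.** On blocks $14,\dots,13+4f$, the word $x'$ consists of two consecutive subwords
$$\underbrace{c,\dots,c}_{fb},\ \underbrace{c+1,\dots,c+1}_{fb}\qquad\text{and}\qquad\underbrace{c+1,\dots,c+1}_{fb},\ \underbrace{c+3,\dots,c+3}_{fb}.$$
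Rearranging either subword produces any prescribed number of inversions from $0$ to $(fb)^2$, and creates none with entries outside that subword. For large $t$ we have $(fb)^2\ge6Bb^2\ge5tb$.

Create $j_1$ inversions in the first subword and $j_2$ in the second, and call the result $x''$. By (11) and (14),
$$d(x'')=d(x)-j_1-j_2=d,\qquad p(x'')=p(x)+3tbZ-j_1-2j_2=p .$$

**Step 6: the box.** The entries of $x''$ differ from those of $y$ by $o(L)$, and $\sum y_i=O(L)=o(N)$. All entries of $y$ lie between $-(\gamma+o(1))\kappa L$ and $(\gamma+o(1))\mu L$. By (12), the core of $x''$ has at most $\gamma\kappa N+o(N)$ rows and at most $\gamma\mu N+o(N)$ columns. Since $\gamma<1$, it eventually fits in the $k\times m$ box.

This core has $p$ cells and $p-d=q$ hooks longer than $t$, which is the required contradiction. ∎

## References

- [A1] M. Andersson, *Integral representation with weights I*, Math. Ann. 326 (2003), 1–18.
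- [A2] M. Andersson, *Global Koppelman formulas on (singular) projective varieties*, arXiv:1703.09091.
- [BA] B. Berndtsson, M. Andersson, *Henkin–Ramirez formulas with weight factors*, Ann. Inst. Fourier 32 (1982), 91–110.
- [BCM] I. Biswas, P.-E. Chaput, C. Mourougane, *Stability of restrictions of the cotangent bundle of irreducible Hermitian symmetric spaces of compact type*, arXiv:1504.03853.
- [GH] F. Gossow, A. Huchala, *Bounded core partitions and Borel–Weil–Bott*, arXiv:2510.17239.
- [GSS] E. Götmark, H. Samuelsson, H. Seppänen, *Koppelman formulas on Grassmannians*, arXiv:0709.1559.
- [HP] G. Henkin, P. Polyakov, *Explicit Hodge-type decomposition on projective complete intersections*, J. Geom. Anal. 26 (2016), 672–713.
- [J] J.-P. Jouanolou, *Une suite exacte de Mayer–Vietoris en K-théorie algébrique*, in Lecture Notes in Math. 341, Springer, 1973.
- [JK] G. James, A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.
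- [PSP] P. Pragacz, V. Srinivas, V. Pati, *Diagonal subschemes and vector bundles*, arXiv:math/0609381.
- [Sn] D. Snow, *Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces*, Math. Ann. 276 (1986), 159–176.
- [SS] H. Samuelsson, H. Seppänen, *Koppelman formulas on flag manifolds*, arXiv:1003.5646.
- [TT] D. Toledo, Y. L. Tong, *A parametrix for $\bar\partial$ and Riemann–Roch in Čech theory*, Topology 15 (1976), 273–301.
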